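\documentclass[11pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ssql}{ssql}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Combinatorial theory of traceless tensor diagrams]
{Combinatorial theory of traceless tensor diagrams:\\ The melonic limit in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random tensor in an irreducible representation of $\OO(N)$, with the
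simplex interaction, is expected to have a large $N$ limit dominated by
melonic graphs. This has been proved in ranks three and five. The
obstacle is that individual stranded diagrams exceed the expected order by
arbitrarily large powers of $N$. We prove the statement in every rank
$r\ge3$ and for every symmetry type.

The traceless projector is expanded in sequences of untyings, and the
resulting diagrams are grouped into clusters. Every cluster that violates a
cut condition cancels, and the others are controlled by fractional packings
of self-avoiding faces. The same cancellation proves the conjecture of Puder
and Shomroni on stable square length and word measures on $\U(N)$, $\OO(N)$
and $\Sp(N)$ for the words in which each generator occurs at most three
times.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A tensor model is a perturbation of a Gaussian measure on tensors by an
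invariant polynomial. Let $T$ be a real tensor with $r\ge 3$ indices, each
taking $N$ values. We require $T$ to lie in an irreducible representation
$\cT$ of $\OO(N)$. Thus $T$ is traceless, and its symmetry under
permutations of the indices is described by a fixed partition of $r$. The
simplex interaction contracts $r+1$ copies of $T$ so that any two of them
share exactly one index,
\begin{equation}
  \label{eq:vertex}
  \cV(T)=\sum_{\{i_{ab}=i_{ba}\}}\ \prod_{a=0}^{r}
  T_{i_{a0}\ldots\widehat{i_{aa}}\ldots i_{ar}}.
\end{equation}
The hat marks an omitted index. Any other fixed order of the indices within
each factor is also allowed. The partition function is the formal power
series in $g$
\begin{equation}
  \label{eq:partition}
  \mathcal{Z}_N(g)=\E\exp\left(gN^{-r(r-1)/4}\,\cV(T)\right),
\end{equation}
where $\E$ refers to the standard Gaussian measure on $\cT$. Its logarithm
is a sum over connected $(r+1)$-regular graphs $G$, each contributing an
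amplitude $A(G)$.

There are two settings in which such sums have been analyzed. In the first,
the indices carry colours that are preserved along the edges of $G$. The
power of $N$ is then determined by the genera of auxiliary ribbon graphs,
and the leading terms come from the \emph{melonic} graphs
\cite{BGRR,Gur11}; see also \cite{CT,FRV,Gur18} for extensions. Melonic
graphs can be summed exactly, which makes these models an alternative to the
Sachdev--Ye--Kitaev model that needs no disorder \cite{Wit}.

In the second setting, which is ours, a single group acts on all indices and
an edge can permute them or contract them with each other. The count of
genera is no longer available. In fact, without the condition of vanishing
traces the scaling in \eqref{eq:partition} does not give a large $N$ limit.
Klebanov and Tarnopolsky \cite{KT} conjectured that the melonic limit is
restored for symmetric traceless tensors of rank three. This was proved by
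Benedetti, Carrozza, Gurau and Kolanowski \cite{BCGK}, who also treated
antisymmetric tensors, and the mixed symmetry was added by Carrozza
\cite{Car}. Carrozza and Harribey \cite{CH} then settled rank five and put
forward the expectation that the same holds in arbitrary rank. These proofs
remove short faces by case analyses that depend on the rank. To our
knowledge no other rank has been treated.

\begin{theorem}
  \label{thm:main}
  Let $r\ge3$ and fix any symmetry type. For every connected
  $(r+1)$-regular graph $G$, as $N\to\infty$,
  \begin{equation}
    \label{eq:main}
    A(G)=O(N^{r}),\qquad\mbox{and}\qquad
    A(G)=O(N^{r-1/2})\quad\mbox{unless $G$ is melonic.}
  \end{equation}
  Each coefficient of $N^{-r}\log\mathcal{Z}_N(g)$ therefore has an
  expansion in non-negative powers of $N^{-1/2}$. The expectation of
  $\|T\|^2/\dim\cT$ in the interacting model converges coefficientwise to
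  the series $K(g)$ defined by
  \begin{equation}
    \label{eq:melonic_eq}
    K=1+\mu\, g^2K^{r+1}.
  \end{equation}
  The constant $\mu$ is positive unless $\cV$ vanishes identically on $\cT$.
\end{theorem}

We stress that the theorem, like its predecessors, concerns the perturbation
series term by term. It makes no claim about non-perturbative definitions of
\eqref{eq:partition}.

The method comes from quantum transport. Berkolaiko and Kuipers \cite{BK}
showed that a signed sum over semiclassical ribbon graphs can be determined
without evaluating its terms. They repeatedly untie the smallest leaf of a
diagram, cancel the diagrams that cannot be untied, and identify the
survivors with primitive factorizations \cite{MN}. We apply their rule of
untying to the traceless projector. Since the smallest available point is
always treated first, the untyings of independent parts of a diagram can be
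interleaved in exactly one way. The sum then factorizes into clusters, and
we can say which clusters cancel. A theorem of Seymour \cite{Sey} on sums of
circuits bounds what is left.

This cancellation is not specific to the interaction \eqref{eq:vertex}, and
we give a second application. For a word $w$ in a free group, substitute
independent Haar matrices for the generators. If $\chi$ is a non-trivial
stable irreducible character of $\U(N)$, $\OO(N)$ or $\Sp(N)$, then
$\E\chi(w)$ is of order $(\dim\chi)^{-\beta(w,\chi)}$ for some exponent
$\beta(w,\chi)$, which is infinite if the expectation vanishes. Magee and
Puder \cite{MP1} proved that the minimum of $\beta$ over the polynomial
characters of $\U(N)$ is twice the stable commutator length of $w$. Puder
and Shomroni \cite{PS} conjectured that, for each of the three families, the
infimum over all stable characters is attained and equals the \emph{stable
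square length} $\ssql(w)$, an invariant that originates in the work of
Wilton \cite{Wil}. For $\U(N)$ and $w$ not a proper power, Magee and de la
Salle \cite{MdlS} proved $\beta\ge1/6$, and Ta Shma improved this to
$\beta\ge1$ (see \cite[Section 1.3]{PS} and \cite{TS}).

\begin{theorem}
  \label{thm:words}
  Let $w\neq1$ be a cyclically reduced word in which each generator occurs
  at most three times, inverses included. For each of $\U(N)$, $\OO(N)$ and
  $\Sp(N)$,
  \begin{equation}
    \label{eq:words}
    \min_\chi\beta(w,\chi)=\ssql(w)=\frac{|w|}{2}-\nu(w).
  \end{equation}
  Here $\nu(w)$ is the largest total weight of a family of circuits in the
  Whitehead graph of $w$, with non-negative weights, that covers every edge
  with weight one. If there is no such family, $\nu(w)=-\infty$.
\end{theorem}

We do not prove the conjecture of \cite{PS} for arbitrary words.

The paper is arranged as follows. Section~\ref{sec:melonic} recalls the
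melonic graphs and their summation. In Section~\ref{sec:networks} we define
the diagrams and prove the cancellation theorem. Section~\ref{sec:faces}
bounds the number of self-avoiding faces and completes the proof of
Theorem~\ref{thm:main}. Theorem~\ref{thm:words} is proved in
Section~\ref{sec:words}.

%%%%%%%%%%%%%%%%%%%%%%
\section{Melonic prediction}
\label{sec:melonic}

Denote by $P_k$ the orthogonal projector in $(\R^N)^{\otimes k}$ onto the
\emph{traceless} tensors, those for which the contraction of any two indices
vanishes. It commutes with $\OO(N)$ and with the symmetric group $S_k$. For
$N\ge2k$ its range is the direct sum, over the partitions $\lambda$ of $k$,
of the products of an absolutely irreducible representation of $\OO(N)$ with
the irreducible representation $\lambda$ of $S_k$ \cite{Wey}. The former has
dimension asymptotic to a positive constant times $N^k$. Accordingly, $\cT$
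is the range of $QP_r$, where $Q\in\R[S_r]$ is a self-adjoint primitive
idempotent that does not depend on $N$.

Let $v\in\cT^{\otimes(r+1)}$ be the tensor, symmetric in its $r+1$ factors,
for which
\begin{equation*}
  \langle v,T^{\otimes(r+1)}\rangle=N^{-r(r-1)/4}\,\cV(T).
\end{equation*}
The amplitude $A(G)$ is obtained by placing $v$ at each vertex of $G$ and
contracting along the edges. Loops and multiple edges are allowed. By Wick's
theorem, the coefficient of $g^V$ in $\log\mathcal{Z}_N$ is a linear
combination, independent of $N$, of the amplitudes of the connected graphs
with $V$ vertices.

\begin{definition}
  The graph $\Theta$ has two vertices joined by $r+1$ edges. To \emph{glue}
  two graphs, cut one edge in each and join the loose ends of one graph to
  those of the other. A graph is \emph{melonic} if it can be obtained from
  copies of $\Theta$ by successive gluings.
\end{definition}

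By Schur's lemma, a graph with one edge cut acts on $\cT$ as a scalar. Hence
$A(G)/\dim\cT$ is multiplicative under gluing, and it equals
$(\|v\|^2/\dim\cT)^{V/2}$ for a melonic graph with $V$ vertices.

The two-point function is a sum over graphs with one edge cut. A melonic
graph of this kind is a chain of copies of $\Theta$, each of which has $r$
internal edges that are again such chains \cite{BGRR}. A link of the chain
arises from $(r+1)^2r!$ Wick contractions. The melonic part of the
normalized two-point function thus satisfies $K=(1-\mu_Ng^2K^r)^{-1}$, or
\begin{equation}
  \label{eq:muN}
  K=1+\mu_Ng^2K^{r+1},\qquad
  \mu_N=(r+1)\,(r+1)!\,\frac{\|v\|^2}{\dim\cT}.
\end{equation}
What has to be shown is that $\mu_N$ converges and that all other graphs are
of lower order.

%%%%%%%%%%%%%%%%%%%%%%
\section{Summation over the stranded diagrams}
\label{sec:networks}

In this section we consider an arbitrary complete contraction of traceless
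projectors. We first describe the diagrams, then expand the projectors, and
finally carry out the cancellation. The size of a diagram is fixed
throughout, and $N$ is large.

\subsection{Diagrams as networks}

\begin{definition}
  \label{def:network}
  A \emph{network} $M$ consists of finitely many \emph{lines}. The line
  $\ell$ has $k_\ell$ \emph{strands}, each with a top end and a bottom end.
  All the ends are matched in pairs by \emph{wires}. The \emph{value} $Z(M)$
  is obtained by placing $P_{k_\ell}$ on each line and contracting the
  indices along the wires.

  The strands and wires form disjoint cycles, called \emph{faces}. A face is
  \emph{simple} if it contains at most one strand of each line.
\end{definition}

If every projector were replaced by the identity, the value would be $N^F$,
where $F$ is the number of faces. The true value can be much smaller. To
describe it, we allow a path to change strands inside a line.

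Let $W(M)$ be the graph with two vertices for each line, its top and its
bottom. Each line is an edge of weight $k_\ell$ between these two vertices,
and each wire is an edge of weight one.

\begin{definition}
  \label{def:packing}
  A \emph{packing} of $M$ assigns weights $x_C\ge0$ to the circuits $C$ of
  $W(M)$ that alternate between lines and wires, so that every wire is
  covered with total weight one. We write $\nu(M)$ for the maximum of
  $\sum_Cx_C$, and put $\nu(M)=-\infty$ if there is no packing.
\end{definition}

A circuit passes through a line at most once, and a packing covers the line
$\ell$ with total weight $k_\ell$. Therefore
\begin{equation}
  \label{eq:nu_lower}
  \nu(M)\ge\max_\ell k_\ell\qquad\mbox{whenever a packing exists.}
\end{equation}

The existence of a packing is decided by Seymour's theorem \cite{Sey}: \emph{a
non-negative weight function on the edges of a finite graph is a
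non-negative combination of indicator functions of circuits if and only if
no edge of any edge cut is heavier than the rest of that cut.}

We call a line \emph{excessive} in a cut of $W(M)$ if it belongs to the cut
and is heavier than the rest of it.

\begin{lemma}
  \label{lem:cut}
  If some line is excessive in some cut, then $Z(M)=0$. Otherwise $M$ has a
  packing.
\end{lemma}

\begin{proof}
  Let $\ell$ be excessive, and let the rest of the cut have weight
  $m<k_\ell$. Contract all projectors and wires that lie on one side of the
  cut. The result is an $\OO(N)$-invariant tensor with $k_\ell+m$ indices,
  hence a linear combination of pairings of these indices \cite{Wey}. Each
  pairing joins two of the $k_\ell$ indices that enter $\ell$, and is
  annihilated by $P_{k_\ell}$.

  Suppose now that no line is excessive. The total weight of any cut is
  even, because the faces are closed. So a wire cannot outweigh the rest of
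  a cut either, and Seymour's theorem decomposes the weights of $W(M)$ into
  circuits. At the top or the bottom of $\ell$, the wires weigh exactly as
  much as $\ell$. None of them is a loop, since $\ell$ would then be
  excessive. Every circuit through this vertex must therefore use $\ell$,
  which means that the circuits alternate.
\end{proof}

\subsection{Operations on diagrams}
\label{sec:untying}

For $N\ge k$, the operators on $(\R^N)^{\otimes k}$ that commute with
$\OO(N)$ have a basis indexed by the pairings $b$ of $k$ top points and $k$
bottom points \cite{Wey}. Write
\begin{equation*}
  P_k=\sum_bc_b\,b.
\end{equation*}
A pair of two top points is called a \emph{cap}. The pairings without caps
are the permutations.

\begin{definition}
  Let $b$ have a cap, and let $\{i,j\}$ be the cap that contains the
  smallest top point lying in a cap. An \emph{untying} of $b$ chooses another
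  pair $\{p,q\}$ of $b$ and replaces the two pairs by $\{i,p\},\{j,q\}$ or by
  $\{i,q\},\{j,p\}$. An \emph{untying sequence} of length $m\ge0$ is a
  sequence $b_0,b_1,\ldots,b_m=\id$ in which each term is an untying of the
  previous one.
\end{definition}

This is the rule of \cite{BK}, stopped when the caps run out. Similar path
expansions of Weingarten functions appear in \cite{CM}.

\begin{lemma}
  \label{lem:expansion}
  For $N>2k$ we have the absolutely convergent expansion
  \begin{equation}
    \label{eq:expansion}
    P_k=\sum_{b_0,\ldots,b_m}\left(-\frac1N\right)^{m}b_0,
  \end{equation}
  where the sum is over all untying sequences. The coefficients $c_b$ are
  rational functions of $N$.
\end{lemma}

\begin{proof}
  Apply $P_k$ to a product of $k$ distinct basis vectors. This tensor is
  traceless, so it is fixed by $P_k$ and annihilated by every pairing that
  has a cap. It follows that $c_{\id}=1$ and that $c_b=0$ for the other
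  permutations.

  Let $b$ have a cap, and choose $\{i,j\}$ as in the definition. Contracting
  the top indices $i$ and $j$ of $P_k$ gives zero. The pairings that contract
  to a multiple of $b\setminus\{i,j\}$ are $b$ itself, with a factor $N$, and
  its $2(k-1)$ untyings $b'$, each with a factor one. Since the pairings are
  linearly independent,
  \begin{equation}
    \label{eq:recursion}
    Nc_b+\sum_{b'}c_{b'}=0.
  \end{equation}
  This linear system has a unique solution when $N>2(k-1)$. The solution is
  rational in $N$ and is found by iteration, which gives
  \eqref{eq:expansion}.
\end{proof}

\begin{example}
  For $k=2$ the only pairing $e$ with a cap unties to the identity or to the
  transposition. Hence $P_2=\id-e/N$. For $k=3$, let $e$ join the points $1$
  and $2$ both at the top and at the bottom. Let $e'$ be one of its two
  untyings that have a cap. Equation \eqref{eq:recursion} gives
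  $Nc_e+1+2c_{e'}=0$ and $(N+1)c_{e'}+c_e=0$, so that
  \begin{equation*}
    c_e=-\frac{N+1}{(N-1)(N+2)},\qquad c_{e'}=\frac1{(N-1)(N+2)}.
  \end{equation*}
\end{example}

Each untying involves four points, and we say that it \emph{links} the
strands to which they belong. Reading a sequence backwards from the identity
shows that all of its pairings respect the classes of strands generated by
these links.

\begin{lemma}
  \label{lem:shuffle}
  Partition the $k$ strands into parts, each with the inherited order. The
  untying sequences that never link different parts correspond bijectively to
  the choices of one untying sequence for each part. Under this bijection
  the lengths add, and $b_0$ is the union of the initial pairings of the
  parts.
\end{lemma}

\begin{proof}
  The smallest cap of the whole pairing is also the smallest cap of its own
  part. So the restriction of a sequence to a part is an untying sequence.
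  Conversely, given a sequence for each part, the next step must be taken in
  the part that holds the smallest cap. The sequences can thus be
  interleaved in exactly one way.
\end{proof}

\subsection{Cancellations among the diagrams}

We can now state the main tool. We use the convention $N^{-\infty}=0$.

\begin{theorem}
  \label{thm:cancel}
  Let $M$ be a network with $F$ faces. If all of its faces are simple, then
  $F\le\nu(M)$ and
  \begin{equation*}
    Z(M)=N^F+O\left(N^{\nu(M)-1}\right).
  \end{equation*}
  Otherwise $Z(M)=O\left(N^{\nu(M)-1}\right)$. In all cases
  $Z(M)=O\left(N^{\nu(M)}\right)$.
\end{theorem}

\begin{proof}
  We split the diagrams into clusters, show that the clusters without a
  packing cancel, and then estimate the remaining ones.

  Any set $B$ of faces is itself a network: keep only the strands and wires
  of these faces. Expand each projector of $B$ by \eqref{eq:expansion}. A
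  term consists of an untying sequence for each line. Its weight is
  $(-1/N)^mN^c$, where $m$ is the total length of the sequences and $c$ is
  the number of cycles formed by the wires and the initial pairings. Call the
  term \emph{connected} if its links connect all the faces of $B$, and let
  $\kappa(B)$ be the sum of the connected terms.

  By Lemma~\ref{lem:shuffle}, a general term is the same thing as a partition
  of the faces together with a connected term for each part. The weights
  multiply. Thus, for every set $A$ of faces,
  \begin{equation}
    \label{eq:clusters}
    Z(A)=\sum_{\pi}\prod_{B\in\pi}\kappa(B),
  \end{equation}
  where $\pi$ runs over the partitions of $A$. M\"obius inversion gives
  \begin{equation}
    \label{eq:moebius}
    \kappa(B)=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B'\in\pi}Z(B'),
  \end{equation}
  with $\pi$ now running over the partitions of $B$.

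  Suppose that $B$ has no packing. By Lemma~\ref{lem:cut}, some line $\ell$
  is excessive in some cut. The weight of $\ell$ and the weight of the rest
  of the cut are both additive over the faces. So in any partition of $B$,
  the line $\ell$ is excessive for at least one part, and the value of that
  part is zero. Every product in \eqref{eq:moebius} vanishes. Hence the
  connected terms of $B$ cancel completely: $\kappa(B)=0$.

  Next we claim that, for any $B$,
  \begin{equation}
    \label{eq:kappa_order}
    \kappa(B)=O\left(N^{2-|B|}\right).
  \end{equation}
  Read the sequences of a connected term backwards, one line after another.
  We begin with $|B|$ cycles. Each step reconnects two pairs and changes the
  number of cycles by at most one. Exactly $|B|-1$ steps link two groups of
  faces that were not linked before. In such a step the two pairs lie on
  different cycles, and these cycles merge. Therefore
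  \begin{equation*}
    c\le|B|-(|B|-1)+(m-|B|+1)=m+2-|B|.
  \end{equation*}
  The number $c$ is also bounded independently of $m$, while the number of
  terms grows at most exponentially in $m$. This proves
  \eqref{eq:kappa_order}.

  If $B$ is a single simple face, then $\kappa(B)=N$ and $\nu(B)=1$. For any
  other $B$ with $\kappa(B)\ne0$, some line carries at least two strands of
  $B$; when $|B|\ge2$ this is needed to link the faces. Since $B$ has a
  packing, \eqref{eq:nu_lower} gives $\nu(B)\ge2$. Together with
  \eqref{eq:kappa_order} this yields
  \begin{equation*}
    \kappa(B)=O(N)=O\left(N^{\nu(B)-1}\right).
  \end{equation*}

  Finally, packings of the parts of a partition combine into a packing of
  $M$, so $\sum_{B\in\pi}\nu(B)\le\nu(M)$. Each product in
  \eqref{eq:clusters} for $A=M$ is therefore $O(N^{\nu(M)-1})$, unless every
  part is a single simple face. In that case the product is $N^F$.
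\end{proof}

\begin{example}
  \label{ex:gram}
  Consider $n$ groups of $k$ indices. Call a pairing of these indices
  \emph{proper} if it never joins two indices of the same group. The other
  pairings are annihilated by $P_k^{\otimes n}$, a fact that is also the
  starting point of \cite{MdlS}. For proper pairings $m$ and $m'$,
  \begin{equation}
    \label{eq:gram}
    \left\langle P_k^{\otimes n}m,\,P_k^{\otimes n}m'\right\rangle
    =N^{kn/2}\left(\delta_{m,m'}+O(1/N)\right).
  \end{equation}
  Indeed, the left side is the value of a network with $n$ lines and $kn$
  wires. Every circuit contains at least two wires, so $\nu\le kn/2$. There
  are $kn/2$ faces, all simple, if $m=m'$, and fewer faces otherwise.
\end{example}

\begin{example}
  \label{ex:tadpoles}
  Let $r=3$, and let $G$ be a ring of $V$ vertices with a loop at each
  vertex. One can permute the strands on the loops so that there is a face
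  inside each loop, a face running back and forth along each edge of the
  ring, and one face around the ring. Counting these faces suggests the order
  $N^{2V+1-3V/2}$, which grows without bound with $V$.

  The faces of the second kind are not simple, however. A circuit either
  stays on one loop or goes around the whole ring, so $\nu=V+3$. By
  Theorem~\ref{thm:cancel}, $A(G)=O(N^{3-V/2})$.
\end{example}

\begin{remark}
  \label{rem:unitary}
  Theorem~\ref{thm:cancel} also holds for $\U(N)$. A line then carries the
  projector onto the traceless tensors in
  $(\mathbb{C}^N)^{\otimes k}\otimes(\overline{\mathbb{C}}{}^N)^{\otimes l}$.
  Its $k+l$ strands are oriented, and only the wires and pairings that agree
  with the orientations are admitted. Of the two untyings associated with a
  pair $\{p,q\}$, exactly one is admitted. With this change, the proofs above
  apply as written. Packings still ignore the orientations.
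\end{remark}

%%%%%%%%%%%%%%%%%%%%%%
\section{Restrictions on the number of faces}
\label{sec:faces}

We return to a connected $(r+1)$-regular graph $G$ with $V$ vertices. A
\emph{corner} is an unordered pair of distinct half-edges at the same vertex.
By \eqref{eq:vertex}, $A(G)$ is $N^{-Vr(r-1)/4}$ times a fixed linear
combination of values of networks. In each of these networks the lines are
the edges of $G$, and there is exactly one wire for each corner.

The alternating circuits are thus the closed \emph{trails} of $G$, that is,
the closed walks with no repeated edge. A packing is a choice of weights
$x_C\ge0$ on closed trails which covers each corner with weight one. It
covers each edge with weight $r$. We write $F=\sum_Cx_C$ for its size.

\subsection{The upper bound}

We use the following theorem of Lempel, Even and Cederbaum \cite{LEC}.
\emph{Let $s\ne t$ be vertices of a connected loopless graph without cut
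vertices. Then the vertices can be ordered so that $s$ is first, $t$ is last,
and every other vertex has both an earlier and a later neighbour.} (If $s$
and $t$ are not adjacent, one first adds an edge between them.) We call this
an \emph{$st$-order}.

\begin{lemma}
  \label{lem:bound}
  Every packing of $G$ satisfies
  \begin{equation}
    \label{eq:bound}
    F\le r+\frac{r(r-1)}4V.
  \end{equation}
  The inequality is strict if $G$ has a loop or a cut vertex.
\end{lemma}

\begin{proof}
  We shall put weights on the corners so that every closed trail collects at
  least one, and then add up these weights.

  Since a packing exists, $G$ has no bridge. Subdivide each of its $\Lambda$
  loops by an \emph{auxiliary} vertex; the single corner there is covered
  with weight $r$. Decompose the resulting graph into blocks, the maximal
  connected subgraphs without cut vertices, and choose one as the root. Every
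  other block has a \emph{parent} vertex, through which it is joined to the
  root. Give each block an $st$-order, with the parent last if there is one.

  Each vertex $u$ has one \emph{home} block, in which it is not the parent,
  and is the parent of $m(u)\ge0$ further blocks. The half-edges at $u$ fall
  into the following classes: the set $I$ leading to earlier vertices of the
  home block, the set $O$ leading to later ones, and the sets
  $D_1,\ldots,D_{m(u)}$ belonging to the other blocks. As there are no
  bridges, $I\cup O$ and each $D_i$ have at least two elements. Put
  $\epsilon(u)=1$ if both $I$ and $O$ are non-empty, and $\epsilon(u)=0$
  otherwise.

  If $m(u)\ge1$ and one of $I$, $O$ has exactly one element, declare that
  element \emph{special}. If both do, choose only one. Define the weight $y$
  of a corner at $u$ to be
  \begin{itemize}
  \item $1/2$ if its two half-edges are in the same class,
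  \item $-1/2$ if it joins the special half-edge to one of the $D_i$,
  \item $0$ otherwise.
  \end{itemize}

  Two kinds of segments of a trail will be needed. An \emph{excursion} from
  $u$ leaves through some $D_i$ and ends at the first return to $u$, which is
  through the same $D_i$. Only its interior corners count towards its weight.
  A \emph{passage} at $u$ arrives through $I\cup O$, makes some excursions
  from $u$, possibly none, and leaves through $I\cup O$. We claim that
  \begin{enumerate}
  \item every excursion has weight at least $1/2$;
  \item every passage has weight at least $0$, and at least $1/2$ if it
    arrives and leaves through the same class.
  \end{enumerate}

  We argue by induction, starting with the blocks farthest from the root.
  For a passage without excursions, (2) is the definition of $y$. Otherwise
  the excursions contribute at least $1/2$. A trail uses the special
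  half-edge at most once, so at most one corner of the passage at $u$ is
  negative. If the passage arrives and leaves through the same class, that
  class has two elements and the special half-edge is not used at all. This
  gives (2). An excursion into a block is a succession of passages at the
  vertices of that block. At the earliest of them it arrives and leaves
  through $O$, and (1) follows.

  Now take a closed trail. If it uses an edge of the root block, it is a
  cyclic succession of passages in that block. The passages at its earliest
  and its latest vertex contribute $1/2$ each. Otherwise it consists of
  excursions from a single vertex, joined by corners of non-negative weight.
  Either there are two or more excursions, or there is one and the corner
  closing it has weight $1/2$. In every case the trail has weight at least
  one.

  For a vertex $u$ of $G$, let $c(u)$ be the number of corners joining
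  different classes plus the number of negative corners. The weights at $u$
  add up to $\frac12\binom{r+1}2-\frac12c(u)$. Summing over the packing,
  \begin{equation}
    \label{eq:dual}
    F\le\frac{r(r+1)}4V-\frac12\sum_uc(u)+\frac r2\Lambda.
  \end{equation}
  We claim that
  \begin{equation}
    \label{eq:local}
    c(u)\ge r\left(m(u)+\epsilon(u)\right),\qquad
    \mbox{with strict inequality if } m(u)\ge1.
  \end{equation}
  For $m(u)=0$ we have $c(u)=|I|\,|O|$ with $|I|+|O|=r+1$, and the claim is
  clear. For $m(u)\ge1$ we use the following count. If $r+1$ half-edges are
  divided into $p\ge2$ parts of sizes $d_i\ge2$, then $p\le(r+1)/2\le r-1$,
  and the number of corners joining different parts is
  \begin{equation*}
    \frac12\sum_id_i(r+1-d_i)\ge p(r-1)>(p-1)r.
  \end{equation*}
  If no half-edge is special, apply this to the $m(u)+\epsilon(u)+1$
  non-empty classes. If one is special, apply it to the parts
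  $I\cup O,D_1,\ldots,D_{m(u)}$. Each of the $r$ corners at the special
  half-edge then adds one more to $c(u)$, either because it joins $I$ to $O$
  or because it is negative. This proves \eqref{eq:local}.

  Let $n$ be the number of blocks, so that $\sum_um(u)=n-1$. The root block
  is home to two vertices with $\epsilon=0$, and every other block to one.
  Of these $n+1$ vertices, $\Lambda$ are auxiliary. Hence the sum of
  $m(u)+\epsilon(u)$ over the vertices of $G$ is $V-2+\Lambda$. Substituting
  \eqref{eq:local} into \eqref{eq:dual} gives \eqref{eq:bound}. If $G$ has a
  loop or a cut vertex, then $n\ge2$ and the inequality is strict.
\end{proof}

\subsection{The case of equality}

\begin{lemma}
  \label{lem:equality}
  If some packing of $G$ gives equality in \eqref{eq:bound}, then $G$ is
  melonic.
\end{lemma}

\begin{proof}
  We use induction on $V$. Suppose first that $G$ has a cut consisting of
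  two edges. Then $G$ is obtained by gluing two smaller connected graphs
  $G_1$ and $G_2$. A closed trail uses both edges of the cut or neither, and
  those that use both have total weight $r$. Splitting them gives packings of
  $G_1$ and $G_2$ with $F=F_1+F_2-r$. By Lemma~\ref{lem:bound}, equality must
  hold for both. So $G_1$ and $G_2$ are melonic, and so is $G$.

  From now on every cut has at least three edges. By Lemma~\ref{lem:bound},
  $G$ has no loop and no cut vertex. If $V=2$, then $G=\Theta$. We assume
  $V\ge3$ and derive a contradiction.

  There is only one block, and the previous proof applies to any $st$-order.
  Equality has two consequences. First, every vertex other than $s$ and $t$
  has $|I|\,|O|=r$, that is, $|I|=1$ or $|I|=r$. Second, every trail of
  positive weight has exactly two corners of weight $1/2$. It therefore
  consists of two increasing paths from its earliest vertex to its latest
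  one.

  Let $u$ be the first vertex with $|I|\ge r$. Let $p$ be the latest of its
  earlier neighbours, and let $e$ be an edge from $p$ to $u$. Suppose that
  $e'$ joins $u$ to an earlier neighbour $p'\ne p$. Then $p'$ precedes $p$,
  so $p\ne s$ and $p$ has exactly one half-edge $h$ in its class $I$. A trail
  through the corner $\{e,e'\}$ has $u$ as its latest vertex, and its
  earliest vertex precedes $p$. It must therefore pass through the corner
  $\{h,e\}$ at $p$. This corner is covered with weight one, and different
  edges $e'$ give different trails. Hence there is at most one such $e'$,
  and at least $r-1$ edges join $p$ to $u$.

  Since $V\ge3$ and every cut has at least three edges, exactly $r-1$ edges
  join $p$ to $u$, and exactly four leave $\{p,u\}$. For the same reason,
  removing $p$ and $u$ leaves a connected graph. So contracting $\{p,u\}$ to
  one vertex produces a graph without cut vertices. Take an $st$-order of it
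  that begins with the contracted vertex, and replace that vertex by $p$
  followed by $u$. This is an $st$-order of $G$ in which $u$ has
  $|I|\,|O|=2(r-1)>r$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Theorem~\ref{thm:cancel} and Lemma~\ref{lem:bound} show that each network
  contributing to $A(G)$ has value $O(N^{r+Vr(r-1)/4})$. Thus
  $A(G)=O(N^r)$. If $G$ is not melonic, the exponent is strictly smaller by
  Lemma~\ref{lem:equality}. The value of a network is a rational function of
  $N$, and $r+Vr(r-1)/4$ is an integer or a half-integer. The exponent
  therefore drops by at least $1/2$. This proves \eqref{eq:main}, and
  rationality also gives the expansion in powers of $N^{-1/2}$.

  It follows that only melonic graphs contribute to the limit of the
  two-point function, and we can use \eqref{eq:muN}. We have
  \begin{equation*}
    v=N^{-r(r-1)/4}\sum_ma_m\,P_r^{\otimes(r+1)}m,
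  \end{equation*}
  where the pairings $m$ are proper and the coefficients $a_m$ do not depend
  on $N$. By \eqref{eq:gram},
  $\|v\|^2=N^r\left(\sum_ma_m^2+O(1/N)\right)$. Hence $\mu_N$ converges. Its
  limit $\mu$ is positive unless all $a_m$ vanish, in which case $\cV$ is
  zero on $\cT$.
\end{proof}

\begin{example}
  For symmetric traceless tensors, $Q$ is the average over $S_r$. All $a_m$
  are then non-negative and some are positive. So $\mu>0$ in every rank. The
  bounds \eqref{eq:main} did not use irreducibility, and they hold for the
  range of $QP_r$ with any self-adjoint idempotent $Q\in\R[S_r]$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%
\section{Summation over the diagrams of a word}
\label{sec:words}

We now prove Theorem~\ref{thm:words}. The \emph{Whitehead graph} of $w$ has
vertices $x$ and $x^{-1}$ for each generator $x$ that occurs in $w$. Each
position between two cyclically consecutive letters $a,b$ of $w$ gives an
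edge from $a^{-1}$ to $b$. The edges at $x$, and also those at $x^{-1}$,
correspond to the occurrences of $x^{\pm1}$ in $w$. Under our hypothesis all
degrees are at most three, so \emph{every closed trail is a circuit}. We put
$s=|w|/2-\nu(w)$.

\subsection{Diagrams as surfaces}

Consider a compact surface $\Sigma$ without closed components, not
necessarily orientable or connected. Map it to the bouquet of circles so
that every boundary component reads a non-zero power of $w$. The
\emph{degree} $k$ is the sum of the absolute values of these powers. The
surface is \emph{efficient} if no two distinct boundary points at the same
position of $w$ are joined by a path with null-homotopic image. Then
$\ssql(w)$ is the infimum of $-\chi(\Sigma)/k$ over efficient surfaces. One
may also require the map to be $\pi_1$-injective on each component, as in
\cite{Wil}; the next lemma shows that this makes no difference here.

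\begin{lemma}
  \label{lem:surfaces}
  Every efficient surface of degree $k$ has $-\chi(\Sigma)\ge ks$. If $s$ is
  finite, equality holds for some $\pi_1$-injective efficient surface made of
  $k\nu(w)$ discs and $k|w|/2$ bands, in which each disc follows a circuit of
  the Whitehead graph. In particular, $\ssql(w)=s$.
\end{lemma}

\begin{proof}
  Make the map transverse to the midpoints of the circles, and cut $\Sigma$
  along the $k|w|/2$ arcs in their preimage. Each boundary component of the
  cut surface describes a closed walk in the Whitehead graph. Any two of the
  positions on it are joined by a path with null-homotopic image. By
  efficiency the walk is a trail, and hence a circuit. These circuits cover
  every edge $k$ times, so there are at most $k\nu(w)$ of them. Each
  component of the cut surface has boundary and has Euler characteristic at
  most one. Therefore $\chi(\Sigma)\le k\nu(w)-k|w|/2$.

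  Conversely, take rational optimal weights $x_C$, and an even $k$ for which
  all $kx_C$ are integers. Take $kx_C$ discs for each circuit $C$. At a
  vertex of degree three, each pair of edges is used by exactly $k/2$ discs.
  At a vertex of degree two, the only pair is used by $k$ discs. The numbers
  at $x$ and at $x^{-1}$ thus agree. We can join the discs by bands labelled
  $x$, the two sides of a band being the corresponding two occurrences of
  $x^{\pm1}$. The boundary of the resulting surface reads powers of $w$, of
  total degree $k$.

  A circuit visits each vertex at most once, so the spine of this surface
  immerses in the bouquet. The map is therefore $\pi_1$-injective, and a path
  between two positions with null-homotopic image is homotopic into one disc.
  A disc contains each position at most once, so the surface is efficient.
\end{proof}

\subsection{The orthogonal case}

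For $\sigma\in S_k$ put $f_\sigma(U)=\Tr\left(\sigma P_kU^{\otimes k}\right)$.
By the decomposition recalled in Section~\ref{sec:melonic}, these functions
and the stable irreducible characters indexed by the partitions of $k$ are
linear combinations of each other, with coefficients independent of $N$. The
characters have dimension of order $N^k$. It is therefore enough to show that
$\E f_\sigma(w)=O(N^{-ks})$ for all $k\ge1$ and $\sigma$, and that this order
is attained for some $k$ and $\sigma$ when $s$ is finite.

Since $P_k$ commutes with $U^{\otimes k}$, we may insert it between any two
consecutive letters of $w$. Let $x$ occur $n$ times. Averaging over $x$
replaces these occurrences by the orthogonal projector onto the invariant
vectors in the range of $P_k^{\otimes n}$. These invariants are spanned by
the vectors $P_k^{\otimes n}m$ with $m$ proper. By \eqref{eq:gram}, the
projector is
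\begin{equation*}
  N^{-kn/2}\sum_{m,m'}\left(\delta_{m,m'}+O(1/N)\right)
  \left|P_k^{\otimes n}m\right\rangle\left\langle P_k^{\otimes n}m'\right|.
\end{equation*}
Doing this for every generator, we obtain
\begin{equation}
  \label{eq:word_sum}
  \E f_\sigma(w)=N^{-k|w|/2}\sum_{\boldsymbol m,\boldsymbol m'}
  \left(\delta_{\boldsymbol m,\boldsymbol m'}+O(1/N)\right)
  Z(M_{\boldsymbol m,\boldsymbol m',\sigma}).
\end{equation}
The lines of the network $M_{\boldsymbol m,\boldsymbol m',\sigma}$ are the
edges of the Whitehead graph, each with $k$ strands. The wires are given by
the pairing $m_x$ at the vertex $x$ and by $m'_x$ at $x^{-1}$, with $\sigma$
inserted at one position.

An alternating circuit of this network is a closed trail, and so a circuit,
of the Whitehead graph. Hence $\nu(M)\le k\nu(w)$ for every term.
Theorem~\ref{thm:cancel} turns \eqref{eq:word_sum} into
\begin{equation}
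  \label{eq:word_final}
  \E f_\sigma(w)=\left(\mathcal{N}_\sigma+o(1)\right)N^{-ks}.
\end{equation}
Here $\mathcal{N}_\sigma$ is the number of $\boldsymbol m$ for which
$M_{\boldsymbol m,\boldsymbol m,\sigma}$ has exactly $k\nu(w)$ faces, all of
them simple.

Now take the extremal surface of Lemma~\ref{lem:surfaces}. Number its $k$
boundary points at one position of $w$, and transport the numbering along the
boundary. After one reading of $w$ it returns permuted by some $\sigma$. The
bands define $\boldsymbol m$, and the discs are the faces of
$M_{\boldsymbol m,\boldsymbol m,\sigma}$. Thus $\mathcal{N}_\sigma>0$, which
proves Theorem~\ref{thm:words} for $\OO(N)$.

\subsection{The unitary and symplectic cases}

The stable irreducible characters of $\U(N)$ are indexed by pairs of
partitions, of $k$ and $l$ say, and have dimension of order $N^{k+l}$. They
span the same space as the traces, twisted by $S_k\times S_l$, on the
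traceless tensors of Remark~\ref{rem:unitary} \cite{Koi}. The derivation of
\eqref{eq:word_final} goes through with $k+l$ in place of $k$ and with
oriented pairings. A positive coefficient, with $k=l$, is supplied by the
orientation double cover of the extremal surface.

For $\Sp(N)$ we use two known facts. As rational functions of $N$, the
expectation of a product of $j$ traces of words over $\Sp(N)$ equals $(-1)^j$
times the corresponding expectation for the orthogonal group evaluated at
$-2N$ \cite{MP2}. Also, changing the sign of every power sum turns the stable
orthogonal character of a partition into plus or minus the stable symplectic
character of the conjugate partition \cite{KoT}. The two families therefore
have the same set of exponents $\beta$. This completes the proof of
Theorem~\ref{thm:words}.

\begin{example}
  For $w=xyx^{-1}y^{-2}$ the Whitehead graph consists of three paths with
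  common endpoints. Each of its three circuits has weight $1/2$, so
  $\nu(w)=3/2$. Thus $\min\beta=\ssql(w)=1$. This word is not in the
  commutator subgroup, and for large $N$ all of its non-trivial stable
  polynomial characters of $\U(N)$ have expectation zero.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

The large $N$ behaviour of a network of traceless projectors is bounded by a
linear program on its underlying graph. The proof of this fact uses nothing
about the interaction. The rank and the simplex enter only through the count
of corners in Section~\ref{sec:faces}, where the self-avoidance of the faces
is needed at one place, the special half-edges. For other interactions,
Theorem~\ref{thm:cancel} likewise reduces upper bounds on amplitudes to a
packing problem.

Fractional packings cannot simply be replaced by integer ones in this
argument. A cluster may satisfy the cut condition and still have no
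decomposition into whole circuits, as happens for the Petersen graph with
weight two on a perfect matching and weight one elsewhere \cite{Sey}.

For words, the restriction to three occurrences ensures that a closed trail
in the Whitehead graph never returns to a vertex. With four or more
occurrences it can return, and a surface assembled from self-avoiding discs
need not be efficient. The conjecture of Puder and Shomroni for such words
would require a cancellation that extends across several discs, and it
remains open.

\begin{thebibliography}{99}

\bibitem{BCGK}
D.~Benedetti, S.~Carrozza, R.~Gurau, and M.~Kolanowski.
The $1/N$ expansion of the symmetric traceless and the antisymmetric tensor
models in rank three.
{\em Comm. Math. Phys.}, 371:55--97, 2019.

\bibitem{BK}
G.~Berkolaiko and J.~Kuipers.
Combinatorial theory of the semiclassical evaluation of transport moments I:
Equivalence with the random matrix approach.
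{\em J. Math. Phys.}, 54:112103, 2013. {\tt arXiv:1305.4875}.

\bibitem{BGRR}
V.~Bonzom, R.~Gurau, A.~Riello, and V.~Rivasseau.
Critical behavior of colored tensor models in the large $N$ limit.
{\em Nucl. Phys. B}, 853:174--195, 2011.

\bibitem{Car}
S.~Carrozza.
Large $N$ limit of irreducible tensor models: $O(N)$ rank-3 tensors with
mixed permutation symmetry.
{\em J. High Energy Phys.}, 06:039, 2018.

\bibitem{CH}
S.~Carrozza and S.~Harribey.
Melonic large $N$ limit of 5-index irreducible random tensors.
{\em Comm. Math. Phys.}, 390:1219--1270, 2022.

\bibitem{CT}
S.~Carrozza and A.~Tanasa.
$O(N)$ random tensor models.
{\em Lett. Math. Phys.}, 106:1531--1559, 2016.

\bibitem{CM}
B.~Collins and S.~Matsumoto.
Weingarten calculus via orthogonality relations: new applications.
{\em ALEA Lat. Am. J. Probab. Math. Stat.}, 14:631--656, 2017.

\bibitem{FRV}
F.~Ferrari, V.~Rivasseau, and G.~Valette.
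A new large $N$ expansion for general matrix-tensor models.
{\em Comm. Math. Phys.}, 370:403--448, 2019.

\bibitem{Gur11}
R.~Gurau.
The $1/N$ expansion of colored tensor models.
{\em Ann. Henri Poincar\'e}, 12:829--847, 2011.

\bibitem{Gur18}
R.~Gurau.
The $1/N$ expansion of tensor models with two symmetric tensors.
{\em Comm. Math. Phys.}, 360:985--1007, 2018.

\bibitem{KT}
I.~R. Klebanov and G.~Tarnopolsky.
On large $N$ limit of symmetric traceless tensor models.
{\em J. High Energy Phys.}, 10:037, 2017.

\bibitem{Koi}
K.~Koike.
On the decomposition of tensor products of the representations of the
classical groups: by means of the universal characters.
{\em Adv. Math.}, 74:57--86, 1989.

\bibitem{KoT}
K.~Koike and I.~Terada.
Young-diagrammatic methods for the representation theory of the classical
groups of type $B_n$, $C_n$, $D_n$.
{\em J. Algebra}, 107:466--511, 1987.

\bibitem{LEC}
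A.~Lempel, S.~Even, and I.~Cederbaum.
An algorithm for planarity testing of graphs.
In {\em Theory of Graphs (Rome, 1966)}, pages 215--232. Gordon and Breach,
1967.

\bibitem{MdlS}
M.~Magee and M.~de~la Salle.
Strong asymptotic freeness of Haar unitaries in quasi-exponential dimensional
representations.
{\tt arXiv:2409.03626}.

\bibitem{MP1}
M.~Magee and D.~Puder.
Matrix group integrals, surfaces, and mapping class groups I: $U(n)$.
{\em Invent. Math.}, 218:341--411, 2019.

\bibitem{MP2}
M.~Magee and D.~Puder.
Matrix group integrals, surfaces, and mapping class groups II: $O(n)$ and
$Sp(n)$.
{\tt arXiv:1904.13106}.

\bibitem{MN}
S.~Matsumoto and J.~Novak.
Unitary matrix integrals, primitive factorizations, and Jucys--Murphy
elements.
In {\em FPSAC 2010}, pages 403--412. DMTCS Proceedings, 2010.

\bibitem{PS}
D.~Puder and Y.~Shomroni.
Stable invariants of words from random matrices.
With an appendix with D.~Ernst-West and M.~Seidel.
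{\tt arXiv:2311.17733}.

\bibitem{Sey}
P.~D. Seymour.
Sums of circuits.
In {\em Graph Theory and Related Topics}, pages 341--355. Academic Press,
1979.

\bibitem{TS}
N.~Ta~Shma.
Cycle counting and character expectations using alternating structures.
{\tt arXiv:2608.27593}.

\bibitem{Wey}
H.~Weyl.
{\em The Classical Groups}.
Princeton University Press, 1939.

\bibitem{Wil}
H.~Wilton.
Rational curvature invariants.
{\tt arXiv:2210.09853}.

\bibitem{Wit}
E.~Witten.
An SYK-like model without disorder.
{\em J. Phys. A}, 52:474002, 2019.

\end{thebibliography}

\end{document}
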